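\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rE}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\title[a short proof of real infinitesimal freeness]
{A short proof of real infinitesimal freeness for orthogonally
invariant random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\'ebron and Mingo that
independent orthogonally invariant random matrices are asymptotically
real infinitesimally free. We use a single integration by parts formula,
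which both bounds the fluctuations of traces and computes the $1/N$
correction. We need neither the Weingarten calculus nor second order
freeness. We also show that the convergence of the covariances of traces
can be relaxed to a bound $o(N)$, but not to a bound $O(N)$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Since the work of Voiculescu \cite{voi}, freeness has been the rule for
finding the limiting mixed moments of independent random matrices in
generic position. At leading order it makes no difference whether the
matrices are invariant under the unitary group or only under the
orthogonal group; see Collins and \'Sniady \cite{csn}.

The two groups part ways at order $1/N$. In the unitary case this term
obeys the infinitesimal freeness of Belinschi and Shlyakhtenko \cite{bs}
and F\'evrier and Nica \cite{fn}, as was shown by Curran and Speicher
\cite{cs}; see also C\'ebron, Dahlqvist, and Gabriel \cite{cdg}. Mingo
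\cite{m} found that independent GOE matrices do not obey this rule.
C\'ebron and Mingo \cite{cm} then identified the correct rule, which
involves the transpose and is called \textit{real infinitesimal
freeness}. Their main theorem, \cite[Thm.~5.9]{cm}, says that it holds
asymptotically for independent ensembles with limit infinitesimal and
second order laws, provided that at most one of them fails to be
orthogonally invariant. Ensembles without this invariance have since been
studied by Gurrola-Viramontes and Mingo \cite{gm} and by Mu\~noz George
and Tseng \cite{mt}.

The proof in \cite{cm} has three stages. First, the fluctuations of mixed
traces are controlled by the theorem of Mingo and Popa \cite{mp} on the
real second order freeness of Redelmeier \cite{r}. Second, the $1/N$ term
is shown to exist, using the asymptotics of the orthogonal Weingarten
function, two genus calculations, and an induction on the number of
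ensembles. Third, this term is evaluated by integration by parts.

In this paper we show that the first two stages can be omitted. The idea
is to measure the fluctuations of traces on the scale $\sqrt N$, which is
much larger than their size in the usual examples. Let $M_N$ be the
largest modulus of a joint moment of these rescaled fluctuations, up to a
fixed total degree. Integration by parts does not raise the total degree,
and on this scale it gains a factor $N^{-1/2}$ in every term. This gives
\[
M_N \leq C + C N^{-1/2} M_N,
\]
so $M_N$ is bounded. The same formula then gives the existence and the
value of the $1/N$ term together. All the ensembles are treated at once,
and asymptotic freeness is obtained along the way. The hypotheses are
weaker than those of \cite{cm}: the classical cumulants of traces need
only be $o(N)$ at order $2$ and $O(N^{r/2})$ at order $r \geq 3$. Apart
from basic properties of classical cumulants, the only result we quote is
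that a free product of traces exists and is a trace.

Let us say which ingredients are borrowed. The one-trace case of our
integration by parts formula is \cite[Prop.~4.1]{cm}. Its evaluation in
the limit, and the reduction to cyclically alternating words, also follow
\cite{cm}; we prove all of these again. Schwinger--Dyson equations for
products of traces are well known: see Collins, Guionnet, and
Maurel-Segala \cite{cgm} and Hastings \cite{h} for the unitary group, and
Chatterjee \cite{ch} and Bonnin and Bordenave \cite{bb} for the
orthogonal group. Differentiating along the conjugation of one algebra
goes back to Voiculescu \cite{voi6}. Such equations were used by Guionnet
and Novak \cite{gn} and by Borot, Guionnet, and Kozlowski
\cite[\S6.2]{bgk} to sharpen bounds that come from concentration of
measure. Our contribution is Lemma \ref{lemma:fluctuations}, in which the
equations bound themselves with no such input, and the resulting proof.

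In \textbf{\S\ref{sec:freeness}} we recall the definition of real
infinitesimal freeness and reduce it to one identity. In
\textbf{\S\ref{sec:parts}} we prove the integration by parts formula. In
\textbf{\S\ref{sec:main}} we bound the fluctuations and prove the main
result, Theorem \ref{thm:main}. In \textbf{\S\ref{sec:example}} we give a
small example to show that $o(N)$ cannot be replaced by $O(N)$.

\section{Real Infinitesimal Freeness}\label{sec:freeness}

Let $\cA$ be a unital algebra over $\bC$ with a linear involution
$a \mapsto a^t$ that reverses products. A subalgebra or a linear
functional is \textit{symmetric} if it is invariant under this
involution. Let $\tau, \tau' : \cA \to \bC$ be symmetric linear
functionals with $\tau(1) = 1$ and $\tau'(1) = 0$, and let
$\cA_1, \dots, \cA_s$ be symmetric unital subalgebras.

A tuple $(a_1, \dots, a_n)$ with $a_l \in \cA_{j_l}$ is \textit{centred}
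if every $\tau(a_l) = 0$, and \textit{alternating} if
$j_l \neq j_{l+1}$ for $l < n$. It is \textit{cyclically alternating} if
moreover $j_n \neq j_1$, which forces $n \geq 2$. We put
\[
\sigma(a_1, \dots, a_n) =
\begin{cases}
\tau(a_1 a_{k+1}^t)\, \tau(a_2 a_{k+2}^t) \cdots \tau(a_k a_n^t)
  & \text{if } n = 2k,\\
0 & \text{if $n$ is odd.}
\end{cases}
\]

\begin{definition}[{\cite[Def.~3.1]{cm}}]\label{def:freeness}
The subalgebras $\cA_1, \dots, \cA_s$ are \textit{real infinitesimally
free} if every centred alternating tuple satisfies the following
conditions.
\begin{itemize}
\item[$(i)$] $\tau(a_1 \cdots a_n) = 0$; that is, the subalgebras are
free.
\item[$(ii)$] If $n = 2$, then $\tau'(a_1 a_2) = 0$.
\item[$(iii)$] If $n = 2k - 1 \geq 3$, then
\[
\tau'(a_1 \cdots a_n) = \tau(a_1 a_n) \tau'(a_2 \cdots a_{n-1})
+ \tau(a_1 a_k^t a_n) \prod_{l=2}^{k-1} \tau(a_l a_{k+l-1}^t).
\]
\item[$(iv)$] If $n = 2k \geq 4$, then
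\[
\tau'(a_1 \cdots a_n) = \tau(a_1 a_n) \tau'(a_2 \cdots a_{n-1})
+ \sigma(a_1, \dots, a_n).
\]
\end{itemize}
\end{definition}

The next lemma is standard, see \cite[Lemma 5.18]{ns}, and the
proposition after it is one direction of \cite[Prop.~3.4]{cm}. We include
both proofs.

\begin{lemma}\label{lemma:folding}
Suppose the subalgebras are free, and let $(a_1, \dots, a_k)$ and
$(b_1, \dots, b_l)$ be centred and alternating. Then
$\tau(a_1 \cdots a_k b_l \cdots b_1)$ equals
$\tau(a_1 b_1) \cdots \tau(a_k b_k)$ if $k = l$, and $0$ otherwise.
\end{lemma}

\begin{proof}
We have
\[
\tau(a_1 \cdots a_k b_l \cdots b_1)
= \tau(a_k b_l)\, \tau(a_1 \cdots a_{k-1} b_{l-1} \cdots b_1).
\]
Indeed, if $a_k$ and $b_l$ come from different subalgebras then both
sides vanish. If they come from the same one, then replacing $a_k b_l$ by
$a_k b_l - \tau(a_k b_l)$ gives a centred alternating product. Repeat
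until one tuple is used up. If $k \neq l$, what remains is centred and
alternating, and gives a factor $0$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Suppose that $\tau$ and $\tau'$ are tracial, that the subalgebras are
free, and that
\begin{equation}\label{eq:cyclic rule}
\tau'(a_1 \cdots a_n) = \sigma(a_1, \dots, a_n)
\end{equation}
for every centred cyclically alternating tuple. Then the subalgebras are
real infinitesimally free.
\end{proposition}

\begin{proof}
Let $(a_1, \dots, a_n)$ be centred and alternating, with $n \geq 2$.
Suppose first that $j_1 \neq j_n$. Then
$\tau(a_1 a_n) = \tau(a_1 a_n^t) = 0$. Also $\tau(a_1 a_k^t a_n) = 0$ by
Lemma \ref{lemma:folding}, since one of $(a_1, a_k^t)$ and $(a_k^t, a_n)$
is alternating. Thus $(ii)$, $(iii)$, and $(iv)$ all reduce to
\eqref{eq:cyclic rule}.

Now suppose that $j_1 = j_n$, and let $b = a_n a_1 - \tau(a_n a_1)$. The
tuple $(b, a_2, \dots, a_{n-1})$ is centred and cyclically alternating,
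so by traciality
\[
\tau'(a_1 \cdots a_n) = \tau(a_1 a_n) \tau'(a_2 \cdots a_{n-1})
+ \sigma(b, a_2, \dots, a_{n-1}).
\]
For $n = 2k-1$ this is $(iii)$, because
$\tau(b a_k^t) = \tau(a_1 a_k^t a_n)$. For $n = 2k$ the last term is $0$.
So is $\sigma(a_1, \dots, a_n)$, since otherwise
$j_{k+1} = j_1 = j_n = j_k$. This gives $(iv)$.
\end{proof}

\section{Integration by Parts for Products of Traces}\label{sec:parts}

\begin{notation}\label{notation:ensembles}
For $1 \leq j \leq s$, the $j$-th \textit{ensemble} consists, for each
$N$, of $N \times N$ complex random matrices
$X_{j,1}, \dots, X_{j,g_j}$ whose entries have moments of all orders. The
number $g_j$ does not depend on $N$. The ensemble is \textit{orthogonally
invariant} if $(O X_{j,i} O^t)_i$ has the same joint law as $(X_{j,i})_i$
for every orthogonal matrix $O$. We always assume that the $s$ ensembles
are independent.

From now on $\cA$ is the algebra of polynomials in the non-commuting
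variables $x_{j,i}$ and $x_{j,i}^t$, and $\cA_j$ is the unital subalgebra
generated by those with first index $j$. Polynomials never depend on $N$.
We denote them by lower case letters, and the matching capital letter
denotes the random matrix obtained by substituting $X_{j,i}$ for
$x_{j,i}$ and $X_{j,i}^t$ for $x_{j,i}^t$. We write $\tr = N^{-1} \Tr$.
\end{notation}

Fix $j$. Given a product $w = a_1 \cdots a_n$ with $a_l \in \cA_{j_l}$,
we put, for $0 \leq k \leq n$,
\[
u_k = a_1 \cdots a_k, \qquad v_k = a_{k+1} \cdots a_n, \qquad
\epsilon_k = \chi_{k+1} - \chi_k .
\]
Here $\chi_l = 1$ if $1 \leq l \leq n$ and $j_l = j$, and $\chi_l = 0$
otherwise.

\begin{proposition}\label{prop:parts}
Suppose that the $j$-th ensemble is orthogonally invariant, and let $w$
be as above with $j_1 = j$ and $j_n \neq j$. Let $r \geq 0$ and
$p_1, \dots, p_r \in \cA$, and let $c_1, \dots, c_r$ be constants, which
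may depend on $N$. Put
\[
F = \prod_{i=1}^r \frac{\Tr(P_i) - c_i}{\sqrt N},
\]
and let $F_i$ be this product without its $i$-th factor. Then there are
$q_i \in \cA$ with $\deg q_i \leq \deg p_i$ such that, for all $N$,
\begin{align}
\frac{N-1}{N}\, \rE[\Tr(W) F]
={}& \sum_{k=1}^{n-1} \epsilon_k\,
\rE\Big[\Big(\tr(U_k V_k^t) - \frac{\Tr(U_k) \Tr(V_k)}{N}\Big) F\Big]
\label{eq:parts}\\
& - \frac{1}{\sqrt N} \sum_{i=1}^r \rE[\tr(W Q_i) F_i]. \notag
\end{align}
\end{proposition}

\begin{proof}
Let $K$ be a real skew-symmetric matrix. Conjugate the $j$-th ensemble by
$e^{\theta K}$, leave the others alone, and write $\partial_K$ for the
derivative at $\theta = 0$. By invariance and independence, this
conjugation preserves the joint law of all the matrices. Hence
$\rE[\partial_K \Phi] = 0$ for every polynomial $\Phi$ in their entries.
We may differentiate under the expectation because the conjugated $\Phi$
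is a polynomial in the entries of $e^{\theta K}$ with integrable
coefficients.

Since $\partial_K A_l = \chi_l (K A_l - A_l K)$, the Leibniz rule gives
\[
\partial_K W = \sum_{k=0}^n \epsilon_k\, U_k K V_k .
\]
Apply the same rule to each monomial of $p_i$ and take the trace. This
gives $\partial_K \Tr(P_i) = \Tr(K Y_i)$ for a polynomial $y_i$ which
does not depend on $K$ and has $\deg y_i \leq \deg p_i$. Put
$q_i = y_i - y_i^t$.

Now let $K_{\alpha\beta} = E_{\alpha\beta} - E_{\beta\alpha}$, where the
$E_{\alpha\beta}$ are the matrix units. For any matrices $U, V, W, Y$ we
have
\begin{align*}
\sum_{\alpha, \beta} (U K_{\alpha\beta} V)_{\alpha\beta}
&= \sum_{\alpha, \beta}
(U_{\alpha\alpha} V_{\beta\beta} - U_{\alpha\beta} V_{\alpha\beta})
= \Tr(U) \Tr(V) - \Tr(U V^t), \\
\sum_{\alpha, \beta} W_{\alpha\beta} \Tr(K_{\alpha\beta} Y)
&= \sum_{\alpha, \beta} W_{\alpha\beta}
(Y_{\beta\alpha} - Y_{\alpha\beta}) = \Tr\big(W (Y - Y^t)\big).
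\end{align*}
So summing $\rE[\partial_{K_{\alpha\beta}}(W_{\alpha\beta} F)] = 0$ over
$1 \leq \alpha, \beta \leq N$ gives
\[
\sum_{k=0}^n \epsilon_k\,
\rE\big[\big(\Tr(U_k) \Tr(V_k) - \Tr(U_k V_k^t)\big) F\big]
+ \frac{1}{\sqrt N} \sum_{i=1}^r \rE[\Tr(W Q_i) F_i] = 0.
\]
Here $\epsilon_0 = 1$ and $\epsilon_n = 0$, and the term $k = 0$ is
$(N-1) \rE[\Tr(W) F]$. Dividing by $N$ gives \eqref{eq:parts}.
\end{proof}

\section{Asymptotic Freeness of Invariant Ensembles}\label{sec:main}

Throughout this section at most one of the ensembles fails to be
orthogonally invariant. We assume that for each $j$ there are linear
functionals $\tau_j, \tau_j'$ on $\cA_j$ such that, for all
$p, p_1, p_2, \ldots \in \cA_j$,
\begin{align}
\rE[\tr(P)] &= \tau_j(p) + N^{-1} \tau_j'(p) + o(N^{-1}),
\label{eq:one}\\
k_2(\Tr(P_1), \Tr(P_2)) &= o(N), \label{eq:two}\\
k_r(\Tr(P_1), \dots, \Tr(P_r)) &= O(N^{r/2}) \quad \text{for } r \geq 3.
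\label{eq:three}
\end{align}
Here $k_r$ is the $r$-th classical cumulant.

\begin{remark}
The hypotheses of \cite[Thm.~5.9]{cm} are \eqref{eq:one}, the convergence
of the left side of \eqref{eq:two}, and the convergence to $0$ of the
left side of \eqref{eq:three}. The subalgebras there are symmetric and
have a fixed finite number of generators, which we take as our ensembles.
So Theorem \ref{thm:main} below contains that theorem. We make no
assumption on norms or adjoints.
\end{remark}

By \eqref{eq:one}, each $\tau_j$ is unital, symmetric, and tracial. The
algebra $\cA$ is the unital free product of the $\cA_j$. So there is a
unique linear functional $\tau$ on $\cA$ which extends every $\tau_j$ and
makes the $\cA_j$ free, and $\tau$ is tracial; see
\cite[Lecture 6 and Prop.~5.19]{ns}. We do not yet know that $\tau$ is
the limit distribution. For $p \in \cA$ put
\[
Z(p) = \frac{\Tr(P) - N \tau(p)}{\sqrt N}, \qquad \text{so that} \qquad
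\tr(P) = \tau(p) + \frac{Z(p)}{\sqrt N}.
\]
The map $Z$ is linear, and it vanishes on $1$ and on commutators.

\begin{notation}
A \textit{pure word} is a non-constant monomial lying in one of the
$\cA_j$. A \textit{mixed word} is a product
\[
(m_1 - \tau(m_1)) \cdots (m_n - \tau(m_n)),
\]
where $m_1, \dots, m_n$ are cyclically alternating pure words and $m_1$
comes from an invariant ensemble. Let $\cB$ be the set of all pure and
mixed words. Its elements have positive degree, and there are finitely
many of each degree.
\end{notation}

\begin{lemma}\label{lemma:span}
Every $p \in \cA$ is a linear combination of $1$, commutators, and
elements of $\cB$ of degree at most $\deg p$.
\end{lemma}

\begin{proof}
We use induction on the degree, and may assume that $p$ is a monomial
involving at least two ensembles. One of these is invariant. So some
cyclic rotation of $p$ has the form $m_1 \cdots m_n$, with the $m_l$ as
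in the definition of a mixed word. Rotating changes $p$ by a commutator,
and centring the $m_l$ changes it by terms of lower degree.
\end{proof}

The next lemma replaces the first two stages of the proof in \cite{cm}.

\begin{lemma}\label{lemma:fluctuations}
For all $p_1, \dots, p_r \in \cA$, the moment
$\rE[Z(p_1) \cdots Z(p_r)]$ is bounded as $N \to \infty$. It tends to $0$
if $r = 1$ or $r = 2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:span} it is enough to prove this for elements of
$\cB$. Fix $d$, and let
\[
M_N = \max \big| \rE[Z(b_1) \cdots Z(b_r)] \big|,
\]
where the maximum is over all $r \geq 0$ and all $b_i \in \cB$ with
$\sum_i \deg b_i \leq d$. There are finitely many such tuples, and the
empty one is included, so $1 \leq M_N < \infty$. By Lemma
\ref{lemma:span} and multilinearity, for any fixed polynomials $p_i$,
\begin{equation}\label{eq:controlled}
\rE[Z(p_1) \cdots Z(p_r)] = O(M_N)
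\qquad \text{if } \textstyle\sum_i \deg p_i \leq d.
\end{equation}
We consider the two kinds of tuple that occur in the maximum.

\medskip\noindent\textit{All the words are pure.} By
\eqref{eq:one}--\eqref{eq:three} and independence, the joint cumulants of
the $Z(b_i)$ are bounded, and those of orders $1$ and $2$ tend to $0$. A
moment is a sum of products of cumulants, so our moment is bounded, and
it tends to $0$ if $r = 1$ or $2$.

\medskip\noindent\textit{Some word is mixed.} Call this word $w$, and let
$F$ be the product of the $Z(b_i)$ over the other words. Apply
Proposition \ref{prop:parts} with $j = j_1$ and $c_i = N \tau(b_i)$. By
the definition of $\tau$ we have $\tau(w) = \tau(u_k) = \tau(v_k) = 0$
for $0 < k < n$. Hence
\[
\Tr(W) = \sqrt N\, Z(w)
\qquad\text{and}\qquad
N^{-1} \Tr(U_k) \Tr(V_k) = Z(u_k) Z(v_k).
\]
Substituting also for the two normalized traces, \eqref{eq:parts} becomes
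\begin{align*}
\frac{N-1}{\sqrt N}\, \rE[Z(w) F]
={}& \sum_{k=1}^{n-1} \epsilon_k\, \rE\Big[\Big(\tau(u_k v_k^t)
+ \frac{Z(u_k v_k^t)}{\sqrt N} - Z(u_k) Z(v_k)\Big) F\Big] \\
& - \frac{1}{\sqrt N} \sum_i
\rE\Big[\Big(\tau(w q_i) + \frac{Z(w q_i)}{\sqrt N}\Big) F_i\Big].
\end{align*}
Each term on the right is a bounded coefficient times a moment of total
degree at most $d$. So \eqref{eq:controlled} gives
\begin{equation}\label{eq:gain}
\rE[Z(w) F] = O(N^{-1/2} M_N).
\end{equation}

\medskip
Taking the maximum over the finitely many tuples, we find a constant $C$
such that $M_N \leq C + C N^{-1/2} M_N$ for all $N \geq 2$. As $M_N$ is
finite, $M_N \leq 2C$ for all large $N$. This proves the first claim.
Now \eqref{eq:gain} shows that every moment containing a mixed word tends
to $0$. Together with the pure case, this proves the second.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $s$ independent ensembles each satisfy \eqref{eq:one},
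\eqref{eq:two}, and \eqref{eq:three}, and that at most one of them fails
to be orthogonally invariant. Then they are asymptotically real
infinitesimally free. That is, for every $p \in \cA$ we have
\[
\rE[\tr(P)] = \tau(p) + N^{-1} \tau'(p) + o(N^{-1}),
\]
where $\tau$ and $\tau'$ are symmetric tracial functionals for which
$\cA_1, \dots, \cA_s$ are real infinitesimally free.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:fluctuations}, $\rE[\tr(P)] \to \tau(p)$ for every
$p \in \cA$. In particular $\tau$ is symmetric.

Let $(a_1, \dots, a_n)$ be centred and cyclically alternating, and let
$w = a_1 \cdots a_n$. We claim that
\begin{equation}\label{eq:limit}
\lim_{N \to \infty} \rE[\Tr(W)] = \sigma(a_1, \dots, a_n).
\end{equation}
Both $\Tr(W)$ and $\sigma$ are unchanged by rotating the tuple, the
latter because $\tau(a b^t) = \tau(b a^t)$. So we may assume that the
ensemble $j = j_1$ is invariant. Proposition \ref{prop:parts} with
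$r = 0$ reads
\[
\frac{N-1}{N}\, \rE[\Tr(W)] = \sum_{k=1}^{n-1} \epsilon_k
\Big( \rE[\tr(U_k V_k^t)] - \rE[Z(u_k) Z(v_k)] \Big).
\]
By Lemma \ref{lemma:fluctuations}, the right side converges to
\[
\sum_{k=1}^{n-1} \epsilon_k\,
\tau(a_1 \cdots a_k\, a_n^t \cdots a_{k+1}^t).
\]
By Lemma \ref{lemma:folding}, the $k$-th term vanishes unless $n = 2k$,
and then it equals $\epsilon_k\, \sigma(a_1, \dots, a_n)$. If this
$\sigma$ is not $0$, then $j_{k+1} = j_1$, so $j_k \neq j_1$ and
$\epsilon_k = 1$. This proves \eqref{eq:limit}.

Now consider
\[
\tau'(p) = \lim_{N \to \infty} \big( \rE[\Tr(P)] - N \tau(p) \big).
\]
This limit is $0$ when $p$ is $1$ or a commutator. It exists for pure
words by \eqref{eq:one}, and for mixed words by \eqref{eq:limit}. By
Lemma \ref{lemma:span} it exists for every $p$. The functional $\tau'$ is
tracial and symmetric, $\tau'(1) = 0$, and \eqref{eq:limit} is exactly
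\eqref{eq:cyclic rule}. The theorem now follows from Proposition
\ref{prop:cyclic}.
\end{proof}

\section{A Small Example with a Random Scalar}\label{sec:example}

Let us check that Theorem \ref{thm:main} fails if $o(N)$ is replaced by
$O(N)$ in \eqref{eq:two}. Let the first ensemble be
$A = \xi N^{-1/2} I$, where $\xi = \pm 1$ with equal probability. It is
orthogonally invariant and satisfies \eqref{eq:one}, with $\tau(a^m) = 0$
for $m \geq 1$. For a polynomial $p$ in $a$ and $a^t$, the quantity
$\Tr(P) - N\tau(p)$ is bounded by a constant times $\sqrt N$. So the
cumulants of traces of order $r \geq 2$ are $O(N^{r/2})$.

Let the second ensemble be the permutation matrix $B$ of a cycle of
length $N$. It is deterministic, $B^t = B^{-1}$, and $\Tr(B^m) = 0$ for
$0 < |m| < N$. So it satisfies \eqref{eq:one}--\eqref{eq:three}.

The tuple $(a, b, a, b^t)$ is centred and alternating. Since
$\tau(a b^t) = \tau(a a^t) = 0$, condition $(iv)$ of Definition
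\ref{def:freeness} would give $\tau'(a b a b^t) = 0$. However
$\Tr(A B A B^t) = 1$ for every $N$, so $\tau'(a b a b^t) = 1$.

\end{document}
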